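\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\fin}{~~$\blacksquare$}

\begin{document}

\begin{center}
\textbf{Deciding direct decomposability and elementary equivalence}

\textbf{for polycyclic-by-finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.} G. Baumslag asked whether direct indecomposability is decidable for finitely generated nilpotent groups. Baumslag, Miller and Ostheimer settled the torsion-free case and left the general case open. We give a positive answer for all polycyclic-by-finite groups, and also for all finitely generated metabelian groups. More precisely, for such a group $G$, we compute a finite list which contains every direct decomposition of $G$ up to automorphism. For $G$ polycyclic-by-finite, we also compute all the finitely generated groups which are elementarily equivalent to $G$. Hence elementary equivalence and first-order rigidity are decidable for polycyclic-by-finite groups.

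\bigskip\bigskip

\textbf{1. Computation of direct decompositions.}\bigskip

This paper solves two decision problems, one about direct products and one about elementary equivalence. We begin with the notation and the known algorithms which are used throughout.

A \emph{decomposition} $G=G_1\times G_2$ is a pair of normal subgroups with $G=G_1G_2$ and $G_1\cap G_2=\{1\}$. The subgroups $G_1,G_2$ are \emph{direct factors}, and they may be trivial. A group is \emph{indecomposable} if it is nontrivial and has no decomposition with two nontrivial factors.

We write $G'$, $Z(G)$ and $\Fit(G)$ for the derived subgroup, the center and the Fitting subgroup of $G$. The subgroup $\FC(G)$ consists of the elements with finitely many conjugates, and $G^n$ is generated by the $n$-th powers.

A polycyclic-by-finite group is \emph{given} by a finite presentation. A finitely generated metabelian group is \emph{given} by a finite presentation in the variety of metabelian groups. In both cases, the quotient by the normal closure of a finite set is given in the same way. The groups of both classes satisfy the maximal condition on normal subgroups (see [12] for the second class). In particular, their centers are finitely generated.

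We use the following results. They are in [5] and [8] for polycyclic-by-finite groups, and in [4] for metabelian groups.\medskip

\noindent (A) In both classes, there are algorithms which solve the word problem, find generators of $Z(G)$, and find a presentation of the subgroup generated by a finite set.

\noindent (B) For $G$ polycyclic-by-finite, one can find generators of $\Fit(G)$ and $\FC(G)$. Therefore one can list the elements of the largest finite normal subgroup of $G$, which is the inverse image of the torsion subgroup of $\FC(G)/\FC(G)'$.

\noindent (C) For $G$ metabelian, one can find a finite presentation of the module $G'$ over $\Z[G/G']$. For finitely presented modules over this ring, one can compute associated primes and kernels of homomorphisms.\medskip

We also use Segal's solution of the isomorphism problem [22]:\medskip

\noindent (D) It is decidable whether two given polycyclic-by-finite groups are isomorphic.\bigskip

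The Krull-Remak-Schmidt theorem fails for finitely generated nilpotent groups. Even the number of indecomposable factors can vary (see [3]). However, F. Oger proved in [19] that a polycyclic-by-finite group has only finitely many decompositions into indecomposable groups, up to isomorphism. This does not tell us how to find them. The following question is Problem (N5) in the list [7]:

\head{Problem (G. Baumslag).} Is there an algorithm which decides whether a finitely generated nilpotent group is indecomposable?\bigskip

G. Baumslag, C.F. Miller and G. Ostheimer gave such an algorithm for torsion-free nilpotent groups in [6], and they asked whether torsion can be allowed. For finite groups the question is one of complexity, which is treated by J.B. Wilson in [24]. We know of no earlier algorithm for nilpotent groups with torsion, for polycyclic groups or for metabelian groups. The theorem below covers these three classes, and it finds all the decompositions. We make no claim about efficiency.

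\head{Theorem 1.1.} There is an algorithm which, for each given polycyclic-by-finite or finitely generated metabelian group $G$, produces a finite list of decompositions $G=G_1\times G_2$, with generators for the factors, such that every decomposition of $G$ is the image of one in the list under an automorphism of $G$. In particular, it is decidable whether $G$ is indecomposable.\bigskip

As in [6], we first find the possible subgroups $G_iZ(G)$, and then we split the center. The first step is based on the Proposition below, which we prove at once. It only gives one element in each nonabelian factor, but this is enough, because we can apply it again in the quotients. The commutative algebra in its proof is a form of the ring of scalars of a bilinear map, used for direct decompositions by A.G. Myasnikov [16] and in [24].

\head{Proposition 1.2.} For each given group $G$ in one of the two classes, one can compute a finite set $S(G)\subset G-\{1\}$ which meets every nonabelian direct factor of $G$.

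\head{Proof of Proposition 1.2.} First we suppose that $G$ is polycyclic-by-finite. Let $T$ be its largest finite normal subgroup.

Let $V$ be the rational Lie algebra of the quotient of $\Fit(G)$ by its torsion subgroup. We have a map $\log:\Fit(G)\to V$, and conjugation defines a representation $\rho:G\to \mathrm{GL}(V)$. These objects are computable: one embeds the torsion-free nilpotent quotient in a group of integral unitriangular matrices and takes logarithms (see [11] and [21, Ch. 5 and 6]). Each element of $V$ has a nonzero multiple in the image of $\log$.

Let $E\subset\End(V)$ be the $\Q$-span of the elements $\rho(g)-1$ for $g\in G$. We can compute $E$, since it is the smallest subspace which contains $\rho(x)-1$ and is stable under left multiplication by $\rho(x)$, where $x$ runs over the generators of $G$ and their inverses. Let $W$ be the sum of the images of the elements of $E$, and let
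\[
\Lambda=\{\lambda\in\End(V)\mid \lambda E\subset E \text{ and } \lambda\rho(g)=\rho(g)\lambda \text{ for all } g\in G\}.
\]
This algebra is defined by finitely many linear conditions, and it stabilizes $W$. For $\lambda,\mu\in\Lambda$ and $a\in E$, the map $\lambda$ commutes with $a$ and with $\mu a\in E$, whence
\[
\lambda\mu a=\mu a\lambda=\mu\lambda a.
\]
Thus the image $\Lambda_W$ of $\Lambda$ in $\End(W)$ is a commutative $\Q$-algebra of finite dimension. It has finitely many idempotents, and they can be computed (see [9]).

For each nonzero idempotent $\varepsilon\in\Lambda_W$, we find by enumeration an element $x_\varepsilon\in\Fit(G)$ with $0\neq\log x_\varepsilon\in\varepsilon W$. It has infinite order. We define $S(G)$ as the union of $T-\{1\}$ and the set of the elements $x_\varepsilon^{|T|}$.

Now consider a decomposition $G=G_1\times G_2$ with $G_1$ nonabelian. We can assume $G_1\cap T=\{1\}$. Then $G_1$ has no nontrivial finite normal subgroup, and $\Fit(G_1)$ is torsion-free. The equality $\Fit(G)=\Fit(G_1)\times\Fit(G_2)$ gives $V=V_1\oplus V_2$, where $G_1$ acts trivially on $V_2$ and $G_2$ acts trivially on $V_1$.

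We claim that $G_1$ acts nontrivially on $V_1$. Otherwise, $\Fit(G_1)$ is central in $G_1$. The largest solvable normal subgroup $R$ of $G_1$ has finite index and satisfies $\Fit(R)=\Fit(G_1)$. The Fitting subgroup of a solvable group contains its centralizer, so $R$ is central in $G_1$. By Schur's theorem, $G_1'$ is finite. Hence it is trivial, which is a contradiction.

Let $\pi$ be the projection on $V_1$ along $V_2$. It commutes with $\rho(G)$, and we have $\pi(\rho(g_1g_2)-1)=\rho(g_1)-1$ for $g_1\in G_1$ and $g_2\in G_2$. Therefore $\pi$ belongs to $\Lambda$. By the claim, its restriction $\varepsilon$ to $W$ is a nonzero idempotent. Write $x_\varepsilon=y_1y_2$ with $y_i\in\Fit(G_i)$. As $\log x_\varepsilon\in V_1$, we have $\log y_2=0$. So $y_2$ belongs to the torsion subgroup of $\Fit(G)$, which is contained in $T$. It follows that $x_\varepsilon^{|T|}\in G_1$.\medskip

Now we suppose that $G$ is metabelian. By applying (A) to successive quotients, we compute the upper central series of $G$. It becomes stationary by the maximal condition, and its factors are finitely generated. Its last term $U$ is therefore a finitely generated nilpotent group with a known bound on the class. By (A) we obtain a metabelian presentation of $U$, and hence an ordinary finite presentation. Thus the first part of the proof gives a set $S(U)$.

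We consider $A=G'$ as a module over $\Z[G/G']$, with additive notation, and we denote by $I$ the augmentation ideal. For each associated prime $\mathfrak p$ of $A$, we use (C) to compute generators of the submodule $I\cdot A[\mathfrak p]$, where $A[\mathfrak p]=\{a\in A\mid \mathfrak p a=0\}$. We define $S(G)$ as the union of $S(U)$ and the set of those generators which are nontrivial.

Consider again $G=G_1\times G_2$ with $G_1$ nonabelian. We have $A=A_1\oplus A_2$ with $A_i=G_i'$. We also have $I=I_1+I_2$, where $I_i$ is generated by the images of the elements $g-1$ for $g\in G_i$, and $I_1A_2=I_2A_1=0$.

If each associated prime of $A_1$ contains $I$, then some power of $I$ annihilates $A_1$, and $G_1$ is nilpotent. In that case $G_1$ is a direct factor of $U$, and it meets $S(U)$.

Otherwise, let $\mathfrak p$ be an associated prime of $A_1$ which does not contain $I$. It is an associated prime of $A$, and it contains $I_2$. The submodule $A_2[\mathfrak p]$ is annihilated by $I_1$ and by $I_2$, whence $I\cdot A[\mathfrak p]=I\cdot A_1[\mathfrak p]\subset G_1$. This submodule is nonzero, since some element of $A_1$ has annihilator $\mathfrak p$. Consequently, $G_1$ meets $S(G)$.\fin\bigskip

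The proof of Theorem 1.1 requires one definition and two lemmas. In both lemmas, $G$ is a given group in one of the two classes.

\head{Definition.} A \emph{commuting pair} in $G$ is a pair $(C_1,C_2)$ of finitely generated subgroups containing $Z(G)$ such that $[C_1,C_2]=\{1\}$ and $G=C_1C_2$. These conditions imply $C_1\cap C_2=Z(G)$.

\head{Lemma 1.3.} One can compute a finite set $\mathcal N$ of normal subgroups of $G$, each described as the normal closure of a finite set, such that every direct factor $G_1$ satisfies $G_1'\subset N\subset G_1$ for some $N\in\mathcal N$.

\head{Proof of Lemma 1.3.} We construct a tree of normal subgroups with root $\{1\}$. The successors of a vertex $N$ are the inverse images in $G$ of the normal closures of the elements of $S(G/N)$. Each vertex has finitely many successors, and they contain it strictly. By the maximal condition and K\"onig's lemma, the tree is finite, so the construction terminates. Let $\mathcal N$ be its set of vertices.

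For $G=G_1\times G_2$, choose $N\in\mathcal N$ maximal among the vertices contained in $G_1$. Then $G_1/N$ is a direct factor of $G/N$ which does not meet $S(G/N)$. By Proposition 1.2, it is abelian.\fin\bigskip

The next lemma shows that, once the subgroups $G_iZ(G)$ are known, the splitting of the center only matters modulo a computable integer. Factors are also recovered from these subgroups and from congruence conditions in the proof of [15, Th. 2.1].

\head{Lemma 1.4.} For each commuting pair $(C_1,C_2)$, given by generators, one can compute a finite and possibly empty list of decompositions of $G$ with the following property. For each decomposition $G=G_1\times G_2$ with $G_iZ(G)=C_i$ for $i=1,2$, the list contains a decomposition $G=H_1\times H_2$ with $H_1\cong G_1$ and $H_2\cong G_2$.

\head{Proof of Lemma 1.4.} We write $Z=Z(G)$, with additive notation. By (A), we can compute the finitely generated abelian groups $Z$ and $M_i=C_i/C_i'$, and the natural maps $f_i:Z\to M_i$.

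We say that an idempotent $e\in\End(Z)$ is \emph{admissible} if $e$ extends to a homomorphism $s_1:C_1\to Z$ and $1-e$ extends to a homomorphism $s_2:C_2\to Z$. Such homomorphisms factor through $M_1$ and $M_2$. Hence we can decide whether $e$ is admissible, and find $s_1,s_2$, by solving linear systems over $\Z$.

Suppose that $e$ is admissible. Then $es_1$ is a retraction of $C_1$ on the central subgroup $eZ$. Its kernel $H_1$ satisfies $C_1=H_1\times eZ$ and $H_1\cap Z=(1-e)Z$. In the same way, the kernel $H_2$ of $(1-e)s_2$ satisfies $C_2=H_2\times(1-e)Z$ and $H_2\cap Z=eZ$. As $H_1\cap H_2\subset Z\subset H_1H_2$, we obtain
\[
G=H_1\times H_2,\qquad H_1\cong C_1/eZ,\qquad H_2\cong C_2/(1-e)Z.
\]
Projecting the generators of $C_i$ gives generators of $H_i$.

Conversely, consider $G=G_1\times G_2$ with $G_iZ=C_i$. The projection $e$ of $Z$ on $Z(G_2)$ along $Z(G_1)$ is admissible, as the projections of $G$ on $G_2$ and $G_1$ show. We have $G_1\cong C_1/eZ$ and $G_2\cong C_2/(1-e)Z$. So it suffices to compute finitely many admissible idempotents which give all the possible pairs of quotients, up to isomorphism.

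Write $K_i=\ker f_i$, and let $P/(K_1+K_2)$ be the torsion subgroup of $Z/(K_1+K_2)$. We compute a decomposition $Z=P\oplus L$, where $L$ is free abelian with a basis $l_1,\ldots,l_r$.

The endomorphisms of $P$ which are zero on $K_1$ and the identity on $K_2$ form the empty set or a coset of the finite group $\Hom(P/(K_1+K_2),P)$. Thus we can list the idempotents $\varepsilon$ among them. For each such $\varepsilon$ and $0\leq j\leq r$, let $e_{\varepsilon,j}$ be the idempotent of $\End(Z)$ which extends $\varepsilon$, fixes $l_1,\ldots,l_j$ and annihilates $l_{j+1},\ldots,l_r$.

Let $\Omega$ be the group of the automorphisms of $Z$ which fix $P$ pointwise. It is the semidirect product of $\Hom(L,P)$ and $\mathrm{GL}(L)$, so we have a finite set of generators for it.

We show that each admissible $e$ is conjugate under $\Omega$ to some $e_{\varepsilon,j}$. The map $e$ is zero on $K_1=Z\cap C_1'$ and the identity on $K_2=Z\cap C_2'$. Hence it stabilizes $P$, and its restriction to $P$ is one of the listed idempotents $\varepsilon$. The groups $eZ/eP$ and $(1-e)Z/(1-e)P$ are free, since their direct sum is $Z/P$. So we can write $eZ=eP\oplus L_1$ and $(1-e)Z=(1-e)P\oplus L_2$. Let $\omega\in\Omega$ send $l_1,\ldots,l_r$ to a basis of $L_1$ followed by a basis of $L_2$. Then $e=\omega e_{\varepsilon,j}\omega^{-1}$, where $j$ is the rank of $L_1$.

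Let $m$ be the product of the orders of the torsion subgroups of $M_1/f_1(Z)$ and $M_2/f_2(Z)$. Let $\Omega_0$ be the kernel of the action of $\Omega$ on the finite group $Z/mZ$. We show that each $\omega\in\Omega_0$ extends to an automorphism $\omega_i$ of $C_i$ for $i=1,2$.

As $L$ is free, we have $\omega=1+m\theta$ with $\theta\in\End(Z)$ and $\theta(P)=0$. Since $K_i\subset P$, the map $\theta$ factors through $f_i(Z)$. The obstruction to extending the resulting map $f_i(Z)\to Z$ to $M_i$ lies in $\mathrm{Ext}(M_i/f_i(Z),Z)$, which is annihilated by $m$. Therefore $m\theta$ extends to a homomorphism $t_i:C_i\to Z$. The endomorphism $\omega_i:x\mapsto x\,t_i(x)$ of $C_i$ induces $\omega$ on $Z$ and the identity on $C_i/Z$, so it is an automorphism.

It follows that, for $e$ admissible and $\omega\in\Omega_0$, the idempotent $\omega e\omega^{-1}$ is admissible, with the extensions $\omega s_i\omega_i^{-1}$. Moreover, $\omega_1$ and $\omega_2$ induce isomorphisms between the quotients associated to $e$ and those associated to $\omega e\omega^{-1}$.

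By enumerating the image of $\Omega$ in $\mathrm{Aut}(Z/mZ)$, we compute a finite set $\Sigma$ with $\Omega=\Omega_0\Sigma$. Every admissible idempotent is conjugate under $\Omega_0$ to one of the idempotents $\sigma e_{\varepsilon,j}\sigma^{-1}$ with $\sigma\in\Sigma$. We test each of these, and we list the decomposition associated to each admissible one.\fin

\head{Proof of Theorem 1.1.} Let $x_1,\ldots,x_d$ be the generators of $G$. For each $N$ in the set $\mathcal N$ of Lemma 1.3, let $N^*$ be the inverse image of $Z(G/N)$ in $G$. By (A), we know a finite set whose normal closure is $N^*$.

For each $(N_1,N_2)\in\mathcal N\times\mathcal N$, we decide whether $G/N_1^*N_2^*$ is trivial. If it is, we find by enumeration $u_j\in N_1^*$ and $v_j\in N_2^*$ with $x_j=u_jv_j$ for $1\leq j\leq d$. If, in addition, each $u_j$ commutes with each $v_k$, then
\[
C_1=\langle u_1,\ldots,u_d\rangle Z(G),\qquad C_2=\langle v_1,\ldots,v_d\rangle Z(G)
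\]
form a commuting pair, and we apply Lemma 1.4 to it. The output is the union of the lists obtained in this way.

Consider any decomposition $G=G_1\times G_2$, and choose $N_i\in\mathcal N$ with $G_i'\subset N_i\subset G_i$. As $G_1/N_1$ is abelian and $G/N_1\cong(G_1/N_1)\times G_2$, we have $N_1^*=G_1Z(G)$. Similarly, $N_2^*=G_2Z(G)$. Hence $N_1^*N_2^*=G$, and $u_j,v_j$ are congruent modulo $Z(G)$ to the two components of $x_j$. So the pair $(N_1,N_2)$ passes both tests and gives $C_i=G_iZ(G)$.

By Lemma 1.4, the output contains a decomposition $G=H_1\times H_2$ with $H_i\cong G_i$. The product of two isomorphisms $H_i\to G_i$ is the required automorphism of $G$.

Finally, a nontrivial group $G$ is indecomposable if and only if each decomposition in the list has a trivial factor. This is decidable by (A).\fin

\head{Corollary 1.5.} For each given nontrivial group $G$ in one of the two classes, one can compute a finite list which contains, up to automorphism, every decomposition of $G$ into indecomposable factors. If $G$ is polycyclic-by-finite, one can remove the repetitions from this list, and one can decide whether a given polycyclic-by-finite group is isomorphic to a direct factor of $G$.

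\head{Proof.} If $G$ is indecomposable, there is nothing to do. Otherwise, we take the decompositions $G=G_1\times G_2$ given by Theorem 1.1 with $G_1$ indecomposable and $G_2$ nontrivial, and we apply the same procedure to each $G_2$. As $G_2$ is a proper quotient of $G$, the recursion terminates by the maximal condition and K\"onig's lemma. Any automorphism of $G_2$ extends to $G$, so every decomposition is obtained up to automorphism, by induction on the number of factors. The last two statements follow from (D).\fin

\head{Remark.} For metabelian groups, no isomorphism test is used. The lists are complete, but they may contain repetitions.

\bigskip\bigskip

\textbf{2. Decidability of elementary equivalence.}\bigskip

We write $G\equiv H$ if the groups $G,H$ have the same first-order theory. Following [13], the \emph{first-order genus} of a finitely generated group $G$ is the set of the isomorphism classes of the finitely generated groups $H\equiv G$. The group $G$ is \emph{first-order rigid} [2] if this set has one element.

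By [20], the theory of a polycyclic-by-finite group is undecidable unless the group is abelian-by-finite. So there is no obvious procedure which recognizes either $G\equiv H$ or $G\not\equiv H$.

Two special cases reduce to other decision problems. For finitely generated finite-by-nilpotent groups, $G\equiv H$ is equivalent to $G\times\Z\cong H\times\Z$ by [18], and (D) applies. For finitely generated abelian-by-finite groups, it is equivalent to the isomorphism of the profinite completions by [17]; the decision problem for that relation is the subject of Segal's recent paper [23]. Neither criterion holds for all polycyclic-by-finite groups. The first-order genus of such a group is known to be finite, as a consequence of [10]. We show that it can be computed.

\head{Theorem 2.1.} There is an algorithm which, for each given polycyclic-by-finite group $G$, produces one finite presentation for each element of the first-order genus of $G$.\bigskip

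The proof uses two results. The first one follows from a theorem of C.~Lasserre [14, Th. 3.1], and the second one is due to C. Lasserre and F. Oger [15, Th. 1.1].\medskip

\noindent (E) A finitely generated group which is elementarily equivalent to a polycyclic-by-finite group is polycyclic-by-finite.

\noindent (F) For $G,H$ polycyclic-by-finite, $G\equiv H$ holds exactly when some integer $n\geq1$ has the following two properties: $|G/G^n|=|H/H^n|$; and, for every $k\geq1$, there is an embedding $f:H\to G$ such that $G=f(H)Z(G^n)$ and the index $|G:f(H)|$ is finite and prime to $k$.\medskip

We replace the infinitely many conditions in (F) by a single congruence.

\head{Definitions.} Let $G$ be polycyclic-by-finite. The center of the finitely generated FC-group $\FC(G)$ has finite index in it. Let $t$ be the order of the torsion subgroup of this center, and let $B=Z(\FC(G))^t$. Then $B$ is free abelian, normal in $G$, and of finite index in $\FC(G)$. Let $C$ be the centralizer of $B$ in $G$. The group $\Phi=G/C$ is finite. Let $D/C'$ be the torsion subgroup of $C/C'$.

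A \emph{lattice} is a $\Z\Phi$-module which is free abelian of finite rank. By Maschke's theorem, the lattice $B$ has a submodule $A$ such that $A\cap D=\{1\}$ and $B^*=A(B\cap D)$ has finite index in $B$. We write $Q=G/A$, and we regard lattices as $Q$-modules through $Q\to\Phi$. Let $c\in H^2(Q,A)$ be the class of the extension $G$. Let $e$ be the order of the torsion subgroup of $C/AC'$, and put
\[
m=2\,e\,|\Phi|\cdot|D:C'|\cdot|\FC(G):B^*|.
\]

An \emph{$m$-equivalence} is a homomorphism of lattices $\alpha:A\to L$ which induces a bijection $A/mA\to L/mL$. Such a map is injective, and its cokernel is finite of order prime to $m$. We denote by $G_\alpha$ the extension of $L$ by $Q$ with class $\alpha_*c$. It is the quotient of $L\rtimes G$ by the relations $a=\alpha(a)$ for $a\in A$.

\head{Lemma 2.2.} For each lattice $L$, the torsion subgroup of $H^2(Q,L)$ is annihilated by $m$. Moreover, $mc=0$.

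\head{Proof.} The subgroup $Q_0=C/A$ has index $|\Phi|$ in $Q$ and acts trivially on $L$. In the exact sequence
\[
0\to\mathrm{Ext}(H_1(Q_0),L)\to H^2(Q_0,L)\to\Hom(H_2(Q_0),L)\to0,
\]
the first term is annihilated by $e$ and the last term is torsion-free. Restriction to $Q_0$ followed by corestriction is multiplication by $|\Phi|$. Hence $e|\Phi|$ annihilates the torsion subgroup of $H^2(Q,L)$.

As $A$ embeds in the free abelian group $C/D$, some homomorphism $C\to A$ restricts on $A$ to multiplication by an integer $j\geq1$. Then the restriction of $jc$ to $Q_0$ is zero, whence $j|\Phi|c=0$. So $c$ is a torsion element, and $mc=0$.\fin

\head{Proposition 2.3.} A finitely generated group $H$ satisfies $H\equiv G$ if and only if $H\cong G_\alpha$ for some $m$-equivalence $\alpha$.

\head{Proof.} Suppose $H\equiv G$. By (E) and (F), we can assume that $H$ is a subgroup of $G$ of finite index $j$ prime to $m$, and that $G=HZ(G^n)$ for some $n$. As $G^n$ has finite index in $G$, we have $Z(G^n)\subset\FC(G)$, whence $G=H\,\FC(G)$. Thus $|G:HB^*|$ divides both $j$ and $|\FC(G):B^*|$, and so $G=HB^*$.

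It follows that $C=(H\cap C)B^*$. Since $B^*$ is central in $C$, we obtain $C'\subset H$. Now $|HD:H|$ divides both $j$ and $|D:C'|$. Therefore $D\subset H$ and $G=HA$.

Consequently, $L=H\cap A$ is a submodule of index $j$ in $A$. The group $H$ is an extension of $L$ by $Q$ whose class $c_0$ satisfies $\iota_*c_0=c$, where $\iota:L\to A$ is the inclusion. Choose a positive multiple $j'$ of $j$ with $j'\equiv1 \pmod m$, and define $\alpha:A\to L$ by $\alpha(a)=j'a$. Both $\alpha\iota$ and $\iota\alpha$ are multiplication by $j'$. Hence $\alpha$ is an $m$-equivalence and $j'c_0=\alpha_*c$. By Lemma 2.2, $c_0$ is a torsion element and $mc_0=0$. So we have $c_0=\alpha_*c$, and $H\cong G_\alpha$.

Conversely, let $\alpha:A\to L$ be an $m$-equivalence. We verify the conditions in (F) for $H=G_\alpha$ and $n=|\Phi|$. Fix $k\geq1$. The construction of the map $\beta$ below is the usual argument for Roiter's lemma on lattices.

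Choose a positive multiple $j'$ of $|L:\alpha(A)|$ with $j'\equiv1\pmod m$. Then $\beta_0=j'\alpha^{-1}$ belongs to the group $X=\Hom_\Phi(L,A)$, and it is bijective modulo $m$.

Let $p$ be a prime which divides $k$ and does not divide $m$. Then $p$ does not divide $|\Phi|$. The modules $L/pL$ and $A/pA$ are semisimple, and they have the same composition factors since $L\otimes\Q\cong A\otimes\Q$. So they are isomorphic. We lift an isomorphism to a $\Z$-linear map $L\to A$ and take the sum of its conjugates under $\Phi$. This gives $\beta_p\in X$ which is bijective modulo $p$.

By the Chinese remainder theorem, there is $\beta\in X$ which is congruent to $\beta_0$ modulo $mX$, and to $\beta_p$ modulo $pX$ for each of these primes $p$. It is injective, and $|A:\beta(L)|$ is finite and prime to $mk$. As $mc=0$, we have
\[
\beta_*\alpha_*c=(\beta_0\alpha)_*c=j'c=c.
\]
Hence $\beta$ extends to an embedding $f:G_\alpha\to G$ which induces the identity on $Q$. The index of its image is $|A:\beta(L)|$, which is prime to $k$.

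As $n$ divides $m$, the map $\beta$ is bijective modulo $n$. So $f$ induces an isomorphism $G_\alpha/L^n\to G/A^n$, where we return to multiplicative notation. This gives $G_\alpha/G_\alpha^n\cong G/G^n$ and $G=f(G_\alpha)A^n$. Finally, we have $A^n\subset G^n\subset C$ and $A$ is central in $C$, whence $A^n\subset Z(G^n)$. By (F), it follows that $G_\alpha\equiv G$.\fin\bigskip

To list the lattices $L$, we need an explicit form of Jordan's finiteness theorem. We include a short proof, which uses the deformation to well-rounded lattices of [1].

\head{Lemma 2.4.} Each lattice $L$ of rank $r\geq1$ has a basis in which the matrices of the elements of $\Phi$ have entries of absolute value at most $r^{2r}$.

\head{Proof.} We say that a $\Phi$-invariant Euclidean norm on $L\otimes\R$ is \emph{normalized} if the shortest nonzero vectors of $L$ have norm $1$. For such a norm, the open cubes of side $r^{-1/2}$ centered at the points of $L$ are disjoint. So the covolume of $L$ is at least $r^{-r/2}$.

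Choose a normalized norm for which the span $U$ of the vectors of norm $1$ in $L$ has the largest possible dimension. Both $U$ and $U^\perp$ are stable under $\Phi$. Suppose $U^\perp\neq0$, and multiply the norm on $U^\perp$ by $s\in(0,1]$, leaving it unchanged on $U$. The covolume tends to $0$ with $s$, so there is a least $s$ for which the new norm is normalized. For this value, some vector of $L$ outside $U$ has norm $1$, since otherwise $s$ could be decreased. This contradicts the choice of the norm.

Thus $L$ contains independent vectors $v_1,\ldots,v_r$ of norm $1$. It has a basis of the form $b_i=\sum_{j\leq i}t_{ij}v_j$ with $0\leq t_{ij}\leq1$. All the vectors $gb_i$ for $g\in\Phi$ have norm at most $r$. By Cramer's rule and Hadamard's inequality, their coordinates in this basis have absolute value at most $r^r\cdot r^{r/2}$.\fin

\head{Proof of Theorem 2.1.} By (A) and (B), we compute $\FC(G)$, then $B$, then the finite matrix group $\Phi$ and its kernel $C$. The subgroups $D$ and $A$ and the integer $e$ are obtained by linear algebra over $\Z$, with averaging over $\Phi$ for $A$. Coset enumeration gives $|\FC(G):B^*|$. So we know $m$.

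Let $r$ be the rank of $A$. If $r=0$, then the genus is reduced to $G$ by Proposition 2.3. Otherwise, we list the homomorphisms $\Phi\to\mathrm{GL}_r(\Z)$ which satisfy the bound of Lemma 2.4. For each of the corresponding lattices $L$, we compute representatives of $\Hom_\Phi(A,L)$ modulo $m\Hom_\Phi(A,L)$, and we keep those which are $m$-equivalences. For each such $\alpha$, the description of $G_\alpha$ as a quotient of $L\rtimes G$ gives a finite presentation.

As $mc=0$, the class $\alpha_*c$ only depends on $\alpha$ modulo $m\Hom_\Phi(A,L)$. By Proposition 2.3 and Lemma 2.4, the groups obtained are, up to isomorphism, exactly the finitely generated groups which are elementarily equivalent to $G$. We remove the repetitions with (D).\fin

\head{Corollary 2.5.} It is decidable whether two given polycyclic-by-finite groups are elementarily equivalent, and whether a given polycyclic-by-finite group is first-order rigid.

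\head{Proof.} To decide whether $H\equiv G$, we use (D) to compare $H$ with each group in the list given by Theorem 2.1 for $G$. The group $G$ is first-order rigid if and only if this list has one element.\fin

\bigskip

\begin{center}
\textbf{References}
\end{center}

{\setlength{\parindent}{0pt}

[1] A. Ash, Small-dimensional classifying spaces for arithmetic subgroups of general linear groups, Duke Math. J. 51 (1984), 459-468.

[2] N. Avni, A. Lubotzky and C. Meiri, First order rigidity of non-uniform higher rank arithmetic groups, Invent. Math. 217 (2019), 219-240.

[3] G. Baumslag, Direct decompositions of finitely generated torsion-free nilpotent groups, Math. Z. 145 (1975), 1-10.

[4] G. Baumslag, F.B. Cannonito and D.J.S. Robinson, The algorithmic theory of finitely generated metabelian groups, Trans. Amer. Math. Soc. 344 (1994), 629-648.

[5] G. Baumslag, F.B. Cannonito, D.J.S. Robinson and D. Segal, The algorithmic theory of polycyclic-by-finite groups, J. Algebra 142 (1991), 118-149.

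[6] G. Baumslag, C.F. Miller III and G. Ostheimer, Decomposability of finitely generated torsion-free nilpotent groups, Internat. J. Algebra Comput. 26 (2016); arXiv:1510.05632.

[7] G. Baumslag, A.G. Myasnikov and V. Shpilrain, Open problems in combinatorial group theory, on-line version,\\ shpilrain.ccny.cuny.edu/gworld/problems/probnil.html.

[8] B. Eick, On the Fitting subgroup of a polycyclic-by-finite group and its applications, J. Algebra 242 (2001), 176-187.

[9] K. Friedl and L. R\'onyai, Polynomial time solutions of some problems in computational algebra, Proc. 17th ACM Symposium on Theory of Computing (1985), 153-162.

[10] F.J. Grunewald, P.F. Pickel and D. Segal, Polycyclic groups with isomorphic finite quotients, Ann. of Math. 111 (1980), 155-195.

[11] F.J. Grunewald and D. Segal, Some general algorithms II: Nilpotent groups, Ann. of Math. 112 (1980), 585-617.

[12] P. Hall, Finiteness conditions for soluble groups, Proc. London Math. Soc. (3) 4 (1954), 419-436.

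[13] O. Kharlampovich, A. Miasnikov and D. Osin, On the first-order genus of wreath products and their central extensions, arXiv:2603.15864.

[14] C. Lasserre, Polycyclic-by-finite groups and first-order sentences, J. Algebra 396 (2013), 18-38.

[15] C. Lasserre and F. Oger, Direct products and elementary equivalence of polycyclic-by-finite groups, J. Algebra 418 (2014), 213-226; arXiv:1309.2490.

[16] A.G. Myasnikov, Definable invariants of bilinear mappings, Siberian Math. J. 31 (1990), 89-99.

[17] F. Oger, Elementary equivalence and profinite completions: a characterization of finitely generated abelian-by-finite groups, Proc. Amer. Math. Soc. 103 (1988), 1041-1048.

[18] F. Oger, Cancellation and elementary equivalence of finitely generated finite-by-nilpotent groups, J. London Math. Soc. (2) 44 (1991), 173-183.

[19] F. Oger, The direct decompositions of a group $G$ with $G/G'$ finitely generated, Trans. Amer. Math. Soc. 347 (1995), 1997-2010.

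[20] N.S. Romanovskii, On the elementary theory of an almost polycyclic group, Math. USSR Sbornik 39 (1981), 125-132.

[21] D. Segal, Polycyclic Groups, Cambridge Tracts in Math. 82, Cambridge Univ. Press, 1983.

[22] D. Segal, Decidable properties of polycyclic groups, Proc. London Math. Soc. (3) 61 (1990), 497-528.

[23] D. Segal, Polycyclic groups and profinite isomorphism, arXiv:2605.28310.

[24] J.B. Wilson, Finding direct product decompositions in polynomial time, arXiv:1005.0548.
}

\end{document}
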